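\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[text={6.5in,9.0in},centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Norm}[1]{\left\| #1 \right\|}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the moment bounds for the stochastic heat equation\\
in the sublinear regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
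\maketitle

\begin{abstract}
We give a short proof of the moment bounds of Chen and Xia for the stochastic heat equation with a sublinear diffusion coefficient. The coefficient is dominated by a linear function whose slope depends on the time and on the order of the moment, and one induction then gives the bound. The constants become smaller and independent of the dimension, and an integrability condition on the initial data is removed. The original inequality is recovered for initial measures of one sign in every dimension, and for all signed measures in dimension one. For signed measures in higher dimensions, we prove it with one term computed from the total variation measure. An example shows that the uncorrected inequality is false in dimensions three and above.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper concerns the moments of the \textit{stochastic heat equation} (SHE)
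\begin{align}\label{E:SHE}
  \frac{\partial}{\partial t}u(t,x)=\frac12\Delta u(t,x)+\rho(u(t,x))\dot W(t,x),
  \quad t>0,\ x\in\R^d, \qquad u(0,\cdot)=\mu,
\end{align}
when $\rho$ grows more slowly than a linear function. For linear $\rho$, the moments may grow exponentially in time; see, e.g.,~\cite{FK09,CD15,CK19}. Zeldovich \textit{et al.}~\cite{ZMRS87} predicted that a weaker nonlinearity would smooth out this intermittency. Chen and Xia~\cite[Theorem~1.4]{CX} made the prediction quantitative through a general moment bound, from which they derived tail estimates and spatial asymptotics. Our aim is to prove that bound by a simpler argument. All references to~\cite{CX} are to the arXiv version of June 2023; we have not compared it with the journal version.

We begin with the setting. The Gaussian noise $\dot W$ is centered, with covariance $\delta_0(t-s)f(x-y)$.

\begin{hypothesis}\label{H:corre}
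The correlation $f$ is a nonzero, nonnegative and nonnegative-definite tempered measure, often written as a function. It satisfies Dalang's condition $\int_{\R^d}(1+|\xi|^2)^{-1}\widehat f(\ud\xi)<\infty$.
\end{hypothesis}

Let $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$, and set
\begin{align*}
  k(t):=(p_t*f)(0)=(2\pi)^{-d}\int_{\R^d}e^{-t|\xi|^2/2}\widehat f(\ud\xi),
  \qquad h(t):=\int_0^t k(2s)\,\ud s.
\end{align*}
The Fourier representation shows that $p_t*f\le k(t)$, that $k$ is nonincreasing and convex, and that $0<h(t)<\infty$ for $t>0$.

\begin{hypothesis}\label{H:rho}
The Borel function $\rho$ is locally bounded, and $\rho(z)/z\to0$ as $|z|\to\infty$. For some $M_0\ge0$, the function $|\rho|$ is concave on $(-\infty,-M_0]$ and on $[M_0,\infty)$.
\end{hypothesis}

Fix any $M\ge M_0$ such that
\begin{align}\label{E:M}
  \text{both functions } z\mapsto |\rho(\pm z)|/z \text{ are nonincreasing on } (M,\infty).
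\end{align}
Such an $M$ exists by Lemma~\ref{L:rho}. Put $K_M:=\sup_{|z|<M}|\rho(z)|$, with $K_0:=0$. For $y>M^2$ and $\lambda>0$, define
\begin{align*}
  F(y):=\frac{y}{4\left[\rho(\sqrt y)^2+\rho(-\sqrt y)^2\right]}\in(0,\infty],
  \qquad F^{-1}(\lambda):=\inf\left\{y>2M^2: F(y)\ge\lambda\right\}.
\end{align*}
The function $F$ is nondecreasing by~\eqref{E:M} and tends to infinity, so $F^{-1}$ is finite.

\begin{hypothesis}\label{H:rough}
The initial condition $\mu$ is a signed measure such that $\calJ_+(t,x):=(p_t*|\mu|)(x)$ is finite for all $t>0$ and $x\in\R^d$. We write $\calJ_0(t,x):=(p_t*\mu)(x)$.
\end{hypothesis}

For a nonnegative function $\phi(s,y)$, define
\begin{align*}
  \calQ[\phi](t,x)&:=\int_0^t\ud s\iint_{\R^{2d}}\ud y\,\ud y'\:
     p_{t-s}(x-y)p_{t-s}(x-y')f(y-y')\,\phi(s,y)\phi(s,y'),\\
  \calK[\phi](t,x)&:=\int_0^t\ud s\int_{\R^d}\ud y\:G_{t-s}(x-y)\phi(s,y),
     \qquad\text{where } G_t:=p_t\cdot(p_t*f).
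\end{align*}
Both operators are monotone. Since $2ab\le a^2+b^2$ and $f$ is nonnegative-definite,
\begin{align}\label{E:basic}
  \calQ[1]=\calK[1]=h,\qquad \calQ[\phi]\le\calK[\phi^2],\qquad
  \calQ[\phi+\psi]\le2\calQ[\phi]+2\calQ[\psi].
\end{align}
Set $\calJ_1:=\calK[\calJ_0^2]$ and $\calJ_1^+:=\calK[\calJ_+^2]$. These coincide if $\mu$ has one sign.

A \textit{solution} to~\eqref{E:SHE} is a predictable random field such that
\begin{align}\label{E:Mild}
  u(t,x)=\calJ_0(t,x)+\int_0^t\int_{\R^d}p_{t-s}(x-y)\rho(u(s,y))\,W(\ud s,\ud y),
\end{align}
with the integral of Walsh and Dalang~\cite{Wal86,Dal99}, and such that, for all $t>0$ and $x\in\R^d$,
\begin{align}\label{E:class}
  \text{(a)}\ \ \sup_{0<s\le t,\ y\in\R^d}\frac{\Norm{u(s,y)}_2}{1+\calJ_+(s,y)}<\infty,
  \qquad\text{or else}\qquad
  \text{(b)}\ \ \calK\big[\Norm{u}_2^2\big](t,x)<\infty.
\end{align}
Here $\Norm{\cdot}_p$ is the $L^p(\Omega)$-norm. The finiteness requirement~\eqref{E:class} is implicit in~\cite{CX}; see Section~\ref{S:Remark}.

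Under the further assumption that $\calJ_1<\infty$, the main inequality of~\cite{CX} reads
\begin{align}\label{E:CX}
  \Norm{u(t,x)}_p^2\le2\calJ_0^2(t,x)
  +2(2\pi)^d\Big(h(t)^{-1}\calJ_1(t,x)+4K_M^2\,p\,h(t)+F^{-1}\big(2p\,h(t)\big)\Big).
\end{align}
Our main result is the following.

\begin{theorem}\label{T:mup}
Assume Hypotheses~\ref{H:corre}--\ref{H:rough}, and let $u$ be a solution to~\eqref{E:SHE}. For all $t>0$, $x\in\R^d$ and $p\ge2$,
\begin{align}\label{E:mup}
  \Norm{u(t,x)}_p^2\le\calJ_0^2(t,x)
  +\frac12\Big(h(t)^{-1}\calJ_*(t,x)+8K_M^2\,p\,h(t)+F^{-1}\big(2p\,h(t)\big)\Big),
\end{align}
where $\calJ_*(t,x):=\min\left\{\calJ_1^+(t,x),\,4h(t)\calJ_+^2(t,x)\right\}<\infty$. In addition:
\begin{enumerate}[(i)]
\item If $d=1$, then $h(t)^{-1}\calJ_*(t,x)$ may be replaced by $2\calJ_+^2(t,x)$, and hence by $4\calJ_+^2(2t,x)$.
\item If $M_0=0$, then~\eqref{E:mup} holds with $M=K_M=0$.
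\item Suppose that $\rho$ does not vanish identically on $\{|z|\ge M_0\}$, and let $t_0>0$. There is a constant $C$ such that, for all $t\ge t_0$, $x\in\R^d$ and $p\ge2$,
\begin{align*}
  \Norm{u(t,x)}_p^2\le\calJ_0^2(t,x)+C\Big(h(t)^{-1}\calJ_*(t,x)+F^{-1}\big(Cp\,h(t)\big)\Big).
\end{align*}
If $\mu$ is also a bounded function, then $\Norm{u(t,x)}_p^2\le C_*F^{-1}(C_*p\,h(t))$ in the same range, for some constant $C_*$.
\end{enumerate}
\end{theorem}

When $\mu$ has one sign, this implies~\eqref{E:CX} and parts (i)--(iii) of~\cite[Theorem~1.4]{CX} exactly as they are stated there. When $\mu$ changes sign, it gives~\eqref{E:CX} with $\calJ_1^+$ in place of $\calJ_1$. The next theorem shows that this change is unnecessary for $d=1$, while for $d\ge3$ inequality~\eqref{E:CX} is false, whatever the constant.

\begin{theorem}[Signed initial conditions]\label{T:Signed}
\leavevmode
\begin{enumerate}[(i)]
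\item If $d=1$, then Theorem~\ref{T:mup} holds with $\calJ_1$ in place of $\calJ_*$.
\item Let $d\ge3$ and $C>0$. There exist $f$, a Lipschitz $\rho$ with $M=0$, and a bounded function $\mu$, satisfying Hypotheses~\ref{H:corre}--\ref{H:rough}, and a time $t>1$, such that
\begin{align*}
  \calJ_0(t,0)=0,\qquad F^{-1}(4h(t))=0,\qquad \Norm{u(t,0)}_2^2>C\,h(t)^{-1}\calJ_1(t,0).
\end{align*}
\end{enumerate}
\end{theorem}

For sign-changing $\mu$ and $d=2$, we prove only the version with $\calJ_1^+$. We do not know whether~\eqref{E:CX} holds in that case.

Section~\ref{S:Remark} compares our statements with earlier ones and describes the method. Section~\ref{S:main} contains the whole proof of Theorem~\ref{T:mup}. Theorem~\ref{T:Signed} is proved in Section~\ref{S:Signed}, which is not needed for the main result.

\section{Remarks and strategy of the proof}\label{S:Remark}

\paragraph{Assumptions on initial conditions}
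Theorem~\ref{T:mup} does not require $\calJ_1<\infty$. Chen and Xia expected this condition to be removable~\cite[Section~2]{CX}. In particular, Dirac initial data are allowed in every dimension.

\paragraph{The class of solutions}
Condition~(a) in~\eqref{E:class} holds for the standard solution when $\rho$ is Lipschitz~\cite[Theorem~1.7]{CH19}. For bounded $\mu$, it is the usual requirement of bounded second moments. The proof in~\cite{CX} solves an inequality $X\le b+k\rho_2(X)$, which bounds $X$ only if $X$ is finite. That amounts to $\calK[\Norm{u}_p^2]<\infty$, which implies~(b). So we cover every solution to which that argument applies.

\paragraph{The constants $M$ and $F^{-1}$}
In~\cite{CX}, $M$ is chosen so that $y\mapsto|\rho(\pm y^{1/p})|^p$ is concave on $[M^p,\infty)$ for all $p$. This makes $|\rho(\pm z)|/(z^p-M^p)^{1/p}$ nonincreasing for $z>M$, and letting $p\to\infty$ gives~\eqref{E:M}. Hence every $M$ allowed there is allowed here. The infimum defining $F^{-1}$ is taken there over $y\ge2M^2$, which gives the same value because $F$ is monotone.

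\paragraph{Signed initial conditions}
Step~2 of the proof in~\cite{CX} substitutes the estimate for $\Norm{u(s,y)}_p^2$ into itself. This produces the kernel $p_{s-r}(y-z)p_{s-r}(y-z')$, but the computation continues with $p_{s-r}(y-z)p_{s-r}(y'-z')$. The two agree for white noise and not in general, which explains how Theorem~\ref{T:Signed}(ii) is possible. Separately, part~(i) of~\cite[Theorem~1.4]{CX} has $\calJ_+(t/2,x)$ where we have $\calJ_+(2t,x)$. Its derivation uses $\sqrt{p_t}$, a multiple of $p_{2t}$, so we regard $t/2$ as a misprint; see Remark~\ref{R:half}. The tail and spatial estimates in~\cite{CX} use the bound for bounded data, which needs no correction.

\paragraph{Proof strategy of Theorem~\ref{T:mup}}
The argument of~\cite{CX} keeps the nonlinearity throughout. It proves concavity of auxiliary functions $\rho_p$, applies Jensen's inequality over $\Omega$ and again in space-time, convolves a second time, and solves the resulting inequality by a Newton step. We remove the nonlinearity at the start. The definition of $F^{-1}$ says that
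\begin{align*}
  |\rho(z)|\le\eps\,(A\vee|z|),\qquad\text{where}\quad
  \eps^2=\frac1{8p\,h(t)},\quad A^2=8K_M^2\,p\,h(t)\vee F^{-1}\big(2p\,h(t)\big).
\end{align*}
With so small a slope, the linear problem is a contraction on the whole interval $(0,t]$. The moments therefore stay below a multiple of $A+\calJ_+$, and all of their growth is carried by $A$.

\paragraph{Related work}
The closest precedent is the moment bound of Chen and Huang~\cite[Theorem~1.7]{CH19}. They run a Picard induction against a constant plus $\calJ_+$, using the Brownian bridge estimate of Chen and Kim~\cite[Lemma~2.7]{CK19}. Our Step~1 and Lemma~\ref{L:bridge} follow these works. Chen and Xia also apply that result, with a fixed slope, and obtain an exponential bound~\cite[Section~3.4]{CX}. Absorbing a sublinear term into a small linear one is a familiar device; see~\cite[Section~8]{Han26} for a recent use with bounded data. Our contribution is to match the slope to $p\,h(t)$, so that the intercept is exactly the quantity in~\eqref{E:CX}.

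Lemma~\ref{L:Zakai} is an inequality of the type due to Zakai~\cite{Zak67}; see Rio~\cite{Rio09} for discrete time. Its constant $p-1$, in place of the $4p$ from the Burkholder--Davis--Gundy inequality, lets us keep the argument $2p\,h(t)$ inside $F^{-1}$. This matters because $F^{-1}$ can grow faster than any power. All the lemmas are proved below.

\section{Proof of the main result}\label{S:main}

\subsection{Technical lemmas}

The three lemmas stated here are proved in Section~\ref{SS:lmmpf}.

\begin{lemma}\label{L:rho}
Under Hypothesis~\ref{H:rho}, both functions $|\rho(\pm z)|$ are nondecreasing on $[M_0,\infty)$. Some $M\ge M_0$ satisfies~\eqref{E:M}, and $M=0$ does if $M_0=0$. For any such $M$ and any $\lambda>0$,
\begin{align}\label{E:linear}
  \rho(z)^2\le\frac1{4\lambda}\max\left\{4\lambda K_M^2,\ F^{-1}(\lambda),\ z^2\right\}
  \quad\text{for all } z\in\R.
\end{align}
\end{lemma}

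\begin{lemma}\label{L:Zakai}
Let $p\ge2$ and $b\in\R$, and let $\Phi$ be a predictable field with $\calQ[\Norm{\Phi}_p](t,x)<\infty$. Then
\begin{align*}
  \Norm{\,b+\int_0^t\int_{\R^d}p_{t-s}(x-y)\Phi(s,y)\,W(\ud s,\ud y)}_p^2
  \le b^2+(p-1)\,\calQ\big[\Norm{\Phi}_p\big](t,x).
\end{align*}
\end{lemma}

\begin{lemma}\label{L:bridge}
Let $w=c+\calJ_+$ with $c\ge0$. Then $\calQ[w](t,x)\le4h(t)\,w(t,x)^2$ for all $t>0$ and $x\in\R^d$. If $d=1$, the constant $4$ may be replaced by $2$.
\end{lemma}

\subsection{Proof of the moment bounds---Theorem~\ref{T:mup}}\label{SS:proof}

Fix $t>0$ and $p\ge2$, and work on $(0,t]\times\R^d$. Write $h=h(t)$, and put
\begin{align*}
  \eps^2:=\frac1{8ph},\qquad A^2:=8K_M^2\,ph\vee F^{-1}(2ph),\qquad w:=A+\calJ_+,
\end{align*}
with $\eps,A\ge0$. By~\eqref{E:linear} with $\lambda=2ph$, we can write $\rho(u)=\beta\,(A\vee|u|)$ for a predictable field $\beta$ with $|\beta|\le\eps$. Keeping this $\beta$ fixed, define $u_0:=0$ and
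\begin{align*}
  u_{n+1}(s,y):=\calJ_0(s,y)+\int_0^s\int_{\R^d}p_{s-r}(y-z)\,\beta(r,z)\,
  \big(A\vee|u_n(r,z)|\big)\,W(\ud r,\ud z),
\end{align*}
taking predictable versions as usual.

\medskip\noindent\textbf{Step 1.~}
We claim that $g_n:=\Norm{A\vee|u_n|}_p\le\sqrt2\,w$ for all $n$. This is clear for $n=0$. If it holds for $n$, then Lemmas~\ref{L:Zakai} and~\ref{L:bridge} give
\begin{align*}
  g_{n+1}^2\le A^2+\Norm{u_{n+1}}_p^2\le A^2+\calJ_0^2+\frac{\calQ[g_n]}{8h}
  \le w^2+\frac{2\cdot4h\,w^2}{8h}=2w^2.
\end{align*}

\noindent\textbf{Step 2.~}
Let $D_n:=\Norm{u-u_n}_2$. Since $u$ is a fixed point of the iteration and $z\mapsto A\vee|z|$ is $1$-Lipschitz, the It\^o isometry gives
\begin{align}\label{E:Dn}
  D_{n+1}^2\le\eps^2\calQ[D_n]\le\frac{\calQ[D_n]}{16h}.
\end{align}
Under condition~(a) in~\eqref{E:class}, we have $D_0\le C(1+\calJ_+)$. Lemma~\ref{L:bridge} then yields $D_n\le C2^{-n}(1+\calJ_+)\to0$. (For condition~(b), see Remark~\ref{R:classb}.) By Fatou's lemma,
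\begin{align}\label{E:g}
  g:=\Norm{A\vee|u|}_p\le\sqrt2\,w.
\end{align}

\noindent\textbf{Step 3.~}
Apply Lemma~\ref{L:Zakai} to~\eqref{E:Mild}, and then use~\eqref{E:g} and~\eqref{E:basic}:
\begin{align}\label{E:last}
  \Norm{u}_p^2\le\calJ_0^2+\frac{\calQ[g]}{8h}
  \le\calJ_0^2+\frac{\calQ[A+\calJ_+]}{4h}
  \le\calJ_0^2+\frac12\left(\frac{\calQ[\calJ_+]}{h}+A^2\right).
\end{align}
By~\eqref{E:basic} and Lemma~\ref{L:bridge}, $\calQ[\calJ_+]\le\calJ_*$. This proves~\eqref{E:mup}.

\medskip\noindent\textbf{Step 4.~}
Part~(i) follows from~\eqref{E:last}, the case $d=1$ of Lemma~\ref{L:bridge}, and $p_t\le\sqrt2\,p_{2t}$. Part~(ii) follows from Lemma~\ref{L:rho}.

In part~(iii), the monotonicity of $|\rho(\pm z)|$ gives $c>0$ such that $F(y)\le y/c$ for all large $y$. Since $F$ is nondecreasing, $F^{-1}(\lambda)\ge c\lambda$ for all large $\lambda$. Thus, for $C\ge2$ large enough and all $t\ge t_0$,
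\begin{align*}
  F^{-1}\big(Cp\,h(t)\big)\ge p\,h(t)\ge2h(t_0).
\end{align*}
A multiple of $F^{-1}(Cp\,h(t))$ therefore dominates the last two terms of~\eqref{E:mup}. If $\mu$ is bounded, it also dominates $\calJ_0^2+h^{-1}\calJ_*\le5\Norm{\mu}_\infty^2$. This completes the proof. \hfill$\square$

\begin{remark}\label{R:classb}
Under condition~(b), measure $D_n$ in Step~2 by
\[
  I_n:=\int_0^t\ud s\int_{\R^d}\ud y\:p_{t+1-s}(y)D_n(s,y)^2.
\]
Since $f$ is even and $\cosh\ge1$, we have $(p_a*f)(y)\ge e^{-|y|^2/(2a)}k(a)$. Hence $p_{t+1-s}\le C\,G_{2t+2-s}$ for $s\le t$, and~(b) gives $I_0<\infty$. From~\eqref{E:Dn}, \eqref{E:basic}, $G_a\le k(a)p_a$ and the semigroup property,
\[
  I_{n+1}\le\frac{I_n}{16h}\int_0^tk(a)\,\ud a\le\frac{I_n}{8}.
\]
So $D_n\to0$ and~\eqref{E:g} hold almost everywhere. This is enough, because $g$ is used afterwards only under an integral.
\end{remark}

\subsection{Proofs of technical lemmas}\label{SS:lmmpf}

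\begin{proof}[Proof of Lemma~\ref{L:rho}]
Let $\varphi(z)=|\rho(\pm z)|$. A nonnegative concave function on $[M_0,\infty)$ is nondecreasing. The ratio $\varphi(z)/z$ attains its maximum over $[M_0+1,\infty)$, and its superlevel sets there are intervals by concavity. So it is nonincreasing to the right of a maximum point. If $M_0=0$, it is nonincreasing on $(0,\infty)$, because $\varphi$ is concave and $\varphi(0)\ge0$.

Now let $R=\sqrt{F^{-1}(\lambda)}$. Every $r>R$ satisfies $F(r^2)\ge\lambda$, and hence $\rho(\pm r)^2\le r^2/(4\lambda)$. This is~\eqref{E:linear} for $|z|>R$. For $M\le|z|\le R$, use the monotonicity of $\varphi$ and let $r\downarrow R$. For $|z|<M$, use $|\rho(z)|\le K_M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Zakai}]
For $r\le t$, let $X_r$ be $b$ plus the stochastic integral over $[0,r]\times\R^d$. This is a continuous martingale with $\ud\langle X\rangle_r=Z_r\,\ud r$, where
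\[
  Z_r=\iint_{\R^{2d}}\ud y\,\ud y'\:p_{t-r}(x-y)p_{t-r}(x-y')f(y-y')\Phi(r,y)\Phi(r,y').
\]
The Minkowski and Cauchy--Schwarz inequalities give $\int_0^t\Norm{Z_r}_{p/2}\ud r\le\calQ[\Norm{\Phi}_p](t,x)$. Let $\tau$ be the first time that $|X|$ reaches a level $L>|b|$, and put $m(r)=\E|X_{r\wedge\tau}|^p$. By It\^o's formula and H\"older's inequality, $m$ is absolutely continuous and
\[
  m'(r)\le\frac{p(p-1)}2\,m(r)^{1-2/p}\Norm{Z_r}_{p/2}.
\]
Thus $\frac{\ud}{\ud r}(m(r)+\delta)^{2/p}\le(p-1)\Norm{Z_r}_{p/2}$ for every $\delta>0$. Integrate, let $\delta\to0$, and let $L\to\infty$ using Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:bridge}]
We have $w(s,\cdot)=p_s*\nu$, where $\nu(\ud z)=c\,\ud z+|\mu|(\ud z)$. With $\sigma=s(t-s)/t$,
\begin{align}\label{E:bridge}
  p_{t-s}(x-y)\,p_s(y-z)=p_t(x-z)\,p_\sigma\Big(y-z-\frac st(x-z)\Big).
\end{align}
Hence $p_{t-s}(x-\cdot)\,w(s,\cdot)$ is a mixture of translates of $p_\sigma$, with total mass $w(t,x)$. Integrating two such translates against $f(y-y')$ gives a value of $p_{2\sigma}*f$, which is at most $k(2\sigma)$. Since $2\sigma\ge s\wedge(t-s)$,
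\[
  \calQ[w](t,x)\le w(t,x)^2\int_0^tk(2\sigma)\,\ud s
  \le2w(t,x)^2\int_0^{t/2}k(s)\,\ud s\le4h(t)\,w(t,x)^2.
\]
If $d=1$, then $\sqrt s\,k(s)$ is nondecreasing because $f\ge0$. So $k(2\sigma)\le(1-s/t)^{-1/2}k(2s)$. The first factor increases in $s$ and has mean $2$ over $(0,t)$, while the second decreases. Chebyshev's integral inequality gives $\int_0^tk(2\sigma)\,\ud s\le2h(t)$.
\end{proof}

\section{Signed initial conditions}\label{S:Signed}

\subsection{Dimension one---Theorem~\ref{T:Signed}(i)}

\begin{lemma}\label{L:d=1}
If $d=1$ and $\phi\ge0$, then $\calK\big[\calQ[\phi]\big](t,x)\le\sqrt2\,\pi\,h(t)\,\calK[\phi^2](t,x)$.
\end{lemma}

\begin{proof}
We may take $x=0$. It suffices to show that, for $a,\sigma>0$, $\tau=a+\sigma$ and $\phi=\phi(z)\ge0$,
\begin{align}\label{E:B}
  S:=\iiint G_a(y)\,p_\sigma(y-z)p_\sigma(y-z')f(z-z')\phi(z)\phi(z')\,\ud y\,\ud z\,\ud z'
  \le\frac{\sqrt2\,\tau k(\tau)}{\sqrt{a\sigma}}\int G_\tau\phi^2.
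\end{align}
Indeed, $\int_0^\tau(\sigma(\tau-\sigma))^{-1/2}\ud\sigma=\pi$, and $\tau k(\tau)\le h(\tau)$ by the convexity of $k$. The lemma then follows from Tonelli's theorem.

After rescaling $f$ and $\phi$, assume that $\tau=1$. Put $\psi=p_1\phi$, and write $z=m+\xi/2$ and $z'=m-\xi/2$. Using $G_a(y)=\int p_{2a}(\eta)p_{a/2}(y-\eta/2)f(\ud\eta)$ and integrating in $y$, we get
\[
  S=\frac1{2\sqrt{\pi a\sigma}}\iint f(\ud\xi)f(\ud\eta)
  \exp\Big(-\frac{\eta^2}2-\frac{\sigma\eta^2}{4a}-\frac{a\xi^2}{4\sigma}\Big)
  \int\psi(z)\psi(z')e^{m\eta}\,\ud m.
\]
The exponent is at most $-(\eta^2+|\xi\eta|)/2$. Let $b=\operatorname{sign}(\xi)\,(|\xi|-|\eta|)_+$. Then $b\xi+|\xi\eta|\ge\xi^2$ and $|\eta\pm b|\le|\xi|\vee|\eta|$. Moreover,
\[
  \psi(z)\psi(z')e^{m\eta}\le\tfrac12e^{-b\xi/2}\Big(\psi(z)^2e^{z(\eta+b)}+\psi(z')^2e^{z'(\eta-b)}\Big).
\]
Integrate this in $m$, and average over $\pm\eta$, as we may since $f$ is even. With $U(\lambda)=\int\psi(z)^2\cosh(\lambda z)\,\ud z$, the result is at most $e^{-b\xi/2}(U(\xi)+U(\eta))$. Therefore,
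\[
  S\le\frac1{2\sqrt{\pi a\sigma}}\iint f(\ud\xi)f(\ud\eta)\,e^{-(\xi^2+\eta^2)/2}\big(U(\xi)+U(\eta)\big).
\]
Finally, $\int e^{-\xi^2/2}f(\ud\xi)=\sqrt{2\pi}\,k(1)$ and $\int e^{-\eta^2/2}U(\eta)f(\ud\eta)=\int G_1\phi^2$. This proves~\eqref{E:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Signed}(i)]
Keep the notation of Section~\ref{SS:proof}, and let $X=\calK[g^2](t,x)$. Minkowski's inequality and $p_s^2\le(2\pi s)^{-1/2}p_s$ give
\[
  \big(p_{t-s}*w(s,\cdot)^2\big)(x)\le C_t\,s^{-1/2}w(2t,x)^2.
\]
Together with~\eqref{E:g} and $G_a\le k(a)p_a$, this shows that $X<\infty$.

The first inequality in~\eqref{E:last} gives $g^2\le A^2+\calJ_0^2+\calQ[g]/(8h)$. Apply $\calK$ to both sides. By Lemma~\ref{L:d=1} and $\sqrt2\,\pi/8<3/4$, we obtain $X\le4(A^2h+\calJ_1(t,x))$. Hence, at $(t,x)$,
\[
  \Norm{u}_p^2\le\calJ_0^2+\frac X{8h}\le\calJ_0^2+\frac12\Big(\frac{\calJ_1}h+A^2\Big).
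\]
The remaining statements follow as in Step~4.
\end{proof}

\subsection{A counterexample---Theorem~\ref{T:Signed}(ii)}

The noise in the example has two components. The first turns rapidly oscillating initial data into fluctuations in $n$ separate regions, and $\calJ_1$ adds up their squares. The second component adds up their absolute values, which gives a larger result.

\begin{proof}[Proof of Theorem~\ref{T:Signed}(ii)]
Write $x=(x_1,\tilde x)\in\R\times\R^{d-1}$, and let $q_t$ be the one-dimensional heat kernel. We choose an integer $n\ge3$, then $t\ge4$, then $N\ge1$, then $B$, each one large. Constants $c>0$ depend only on $d$. Let $\theta=1/12$, and set
\begin{gather*}
  f=f_1+f_2,\qquad f_1(x)=t^{-1/2}\delta_0(x_1),\qquad
  f_2(x)=\frac1{\log n}\exp\Big(-\frac{x_1^2}{2n^2}-\frac{|\tilde x|^2}2\Big),\\
  \rho(z)=\theta\,(|z|\wedge B),\qquad \mu(x)=N\psi(x_1)\sin(Nx_2),\qquad
  \psi=t^{-1/4}\,\mathbf 1_{[0,nt]}/q_t.
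\end{gather*}
The three hypotheses hold with $M=0$. We have
\[
  h(t)=\frac1{\sqrt\pi}+\frac1{\log n}\int_0^t\Big(1+\frac{2s}{n^2}\Big)^{-1/2}(1+2s)^{-(d-1)/2}\,\ud s.
\]
Splitting the integral at $s=n^2$ shows that $1/2\le h(t)\le4$. Since $F=18$ on $(0,B^2]$, it follows that $F^{-1}(4h(t))=0$. Also,
\[
  \calJ_0(s,y)=Ne^{-N^2s/2}\sin(Ny_2)\,(q_s*\psi)(y_1),\qquad\text{so that}\quad\calJ_0(t,0)=0.
\]

\noindent\textbf{Step 1.~}
We bound $\calJ_1$ from above. The function $H(s)=\int G_{t-s}(y)(q_s*\psi)(y_1)^2\,\ud y$ is integrable on $(0,t)$ and continuous at $0$. Hence
\[
  \calJ_1(t,0)\le\int_0^tN^2e^{-N^2s}H(s)\,\ud s\longrightarrow H(0)
  =\int p_t(y)(p_t*f)(y)\psi(y_1)^2\,\ud y\quad\text{as }N\to\infty.
\]
Since $(p_t*f_1)(y)=t^{-1/2}q_t(y_1)$, the contribution of $f_1$ to $H(0)$ equals $n$. For $0\le y_1\le nt$,
\[
  (p_t*f_2)(y)\le\sqrt{2\pi}\,n\,t^{-1}q_{t+n^2}(y_1)\le\sqrt{2\pi}\,n\,t^{-1}e^{n^4/2}q_t(y_1).
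\]
So $f_2$ contributes at most $\sqrt{2\pi}\,n^2e^{n^4/2}t^{-1/2}$. Fix $t$ so that this is at most $1$. Then, for all large $N$,
\begin{align}\label{E:upper}
  h(t)^{-1}\calJ_1(t,0)\le2(n+2).
\end{align}

\noindent\textbf{Step 2.~}
We remove the cutoff $B$. For a Lipschitz coefficient and bounded initial data, equation~\eqref{E:SHE} has a solution whose moments of each order are bounded on $(0,t]\times\R^d$; see~\cite[Theorem~1.7]{CH19}. Let $u$ and $v$ be these solutions for the coefficients $\rho$ and $\theta|z|$, respectively. With suprema over $(0,t]\times\R^d$, the It\^o isometry gives
\[
  \sup\Norm{u-v}_2\le\theta\sqrt{h(t)}\,\Big(\sup\Norm{u-v}_2+B^{-1}\sup\Norm{v}_4^2\Big).
\]
As $\theta\sqrt{h(t)}\le1/6$, we get $u(t,0)\to v(t,0)$ in $L^2(\Omega)$ as $B\to\infty$. In view of~\eqref{E:upper}, it remains to prove that
\begin{align}\label{E:lower}
  \liminf_{N\to\infty}\Norm{v(t,0)}_2^2\ge c\,n^{4/3}/\log n.
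\end{align}

\noindent\textbf{Step 3.~}
For $1\le j\le n$ and $a\in[1,2]$, put
\[
  \Lambda_j=[j-1,j]\times[0,1]^{d-1},\qquad X_j(a)=\int_{\Lambda_j}p_a(y)\,v(t-a,y)\,\ud y.
\]
We have $f_2(y-y')\ge c/\log n$ for $y,y'\in\bigcup_j\Lambda_j$. The integrand in the It\^o isometry for $v(t,0)$ is nonnegative, so
\begin{align}\label{E:cells}
  \Norm{v(t,0)}_2^2\ge\frac c{\log n}\int_1^2\E\Big[\Big(\sum_j|X_j(a)|\Big)^2\Big]\ud a
  \ge\frac c{\log n}\int_1^2\Big(\sum_j\E|X_j(a)|^{3/2}\Big)^{4/3}\ud a.
\end{align}
The last step uses $\Norm{\cdot}_{\ell^1}\ge\Norm{\cdot}_{\ell^{3/2}}$ and Jensen's inequality.

Fix $j$ and $a$, and write $X=X_j(a)$. By the stochastic Fubini theorem,
\[
  X-\E X=\theta\int_0^{t-a}\!\!\int_{\R^d}\Gamma_r(z)\,|v(r,z)|\,W(\ud r,\ud z),
  \qquad\Gamma_r(z)=\int_{\Lambda_j}p_a(y)p_{t-a-r}(y-z)\,\ud y.
\]
Keeping only $f_1$ and the times $r\le1$, we see that the quadratic variation of this integral is at least $\theta^2\calN(|v|)^2$. Here $\calN$ is the seminorm
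\[
  \calN(\phi)^2=t^{-1/2}\int_0^1\ud r\int_\R\ud z_1\Big(\int_{\R^{d-1}}\Gamma_r(z)\phi(r,z)\,\ud\tilde z\Big)^2.
\]
By the Burkholder--Davis--Gundy and Doob inequalities, a continuous $L^2$-martingale $Y$ starting from $0$ satisfies $\Norm{Y_T}_{3/2}\ge c\,\E\big[\langle Y\rangle_T^{1/2}\big]$. With Jensen's inequality and $\E|v|\ge|\calJ_0|$, this gives
\begin{align}\label{E:X}
  2\Norm{X}_{3/2}\ge\Norm{X-\E X}_{3/2}\ge c\,\E\,\calN(|v|)\ge c\,\calN(|\calJ_0|).
\end{align}

\noindent\textbf{Step 4.~}
For $r\le1$ we have $t-a-r\ge1$. Averaging $|\sin(Nz_2)|\ge(1-\cos(2Nz_2))/2$ against a Gaussian law of variance at least $1$ gives at least $1/4$. Hence
\[
  \int\Gamma_r(z)|\sin(Nz_2)|\,\ud\tilde z\ge c\,\gamma_r(z_1),
  \qquad\text{where}\quad\gamma_r(z_1)=\int_{j-1}^jq_a(y)q_{t-a-r}(y-z_1)\,\ud y.
\]
Substituting $r=s/N^2$ and using Fatou's lemma, we find that
\[
  \liminf_{N\to\infty}\calN(|\calJ_0|)^2\ge c\,t^{-1/2}\int_\R\gamma_0^2\psi^2
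  =\frac ct\int_0^{nt}\Big(\frac{\gamma_0(z)}{q_t(z)}\Big)^2\ud z.
\]
By~\eqref{E:bridge}, $\gamma_0(z)/q_t(z)$ is the mass of $[j-1,j]$ under the normal law with mean $az/t$ and variance $a(t-a)/t\in[1/2,2]$. This mass is at least $c$ when $az/t\in[j-1,j]$, which holds on a subinterval of $[0,nt]$ of length $t/a\ge t/2$.

By~\eqref{E:X}, it follows that $\liminf_{N\to\infty}\Norm{X_j(a)}_{3/2}\ge c$ for every $j$ and $a$. Fatou's lemma in~\eqref{E:cells} now gives~\eqref{E:lower}. Since $n^{4/3}/((n+2)\log n)\to\infty$, the proof is complete.
\end{proof}

\begin{remark}\label{R:half}
For signed data, $\calJ_+(2t,x)$ in Theorem~\ref{T:mup}(i) cannot be replaced by a multiple of $\calJ_+(t/2,x)$. Take $d=1$, $f=\delta_0$, the coefficient $\rho$ above, and $\mu=\mathbf 1_{[b,b+1]}-\mathbf 1_{[-b-1,-b]}$ with $b\ge1$. Then
\[
  \calJ_0(1,0)=0,\qquad F^{-1}(4h(1))=0,\qquad\calJ_+^2(1/2,0)\le Ce^{-2b^2}.
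\]
On the other hand, $\calJ_0(s,y)\ge c$ for $s\le1/8$ and $y\in[b,b+1]$. As $B\to\infty$, the quantity $\Norm{u(1,0)}_2^2$ tends to
\[
  \Norm{v(1,0)}_2^2\ge\theta^2\calJ_1(1,0)\ge c\,e^{-8(b+1)^2/7},
\]
which exceeds any fixed multiple of $e^{-2b^2}$ for large $b$.
\end{remark}

\end{document}
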